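# Knotted Serrin domains of $\mathbb S^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the domains of $\mathbb S^3$ whose torsion function has constant normal derivative, called Serrin domains. We prove that, for every sufficiently large Neumann constant, the exterior of every torus knot is isotopic to a Serrin domain. Conversely, no other isotopy class contains a Serrin domain with connected toric boundary and a continuous symmetry. Each of these classes also contains Serrin domains with finite symmetry group, and infinitely many hyperbolic link exteriors are Serrin domains as well. In particular, the analogues of Lawson's unknottedness theorem and of the Pinkall–Sterling conjecture are both false for the overdetermined torsion problem.

## 1. Introduction

Consider a smooth, connected, relatively compact open subset $\Omega$ of a Riemannian manifold, with outer unit normal $\nu$, and the problem
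$$
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad \frac{\partial u}{\partial\nu}=-c\ \text{ on }\partial\Omega, \tag{1.1}
$$
where $c>0$ is constant. In $\mathbb R^n$ only balls admit a solution, by Serrin's theorem [Se71].

**Definition 1.1.** If (1.1) has a solution, $\Omega$ is a *Serrin domain* with *Neumann constant* $c$. Its *symmetry group* consists of the ambient isometries that preserve it. An *exterior* of a link in $\mathbb S^3$ is the complement of a closed tubular neighbourhood of the link. We count the trivial knot among the torus knots.

Molzon [Mo91] and Kumaresan and Prajapat [KP98] extended Serrin's theorem to domains inside a hemisphere. Espinar and Mazet [EM19] extended it to simply connected domains of $\mathbb S^2$. On the whole sphere rigidity fails: Fall, Minlend and Weth [FMW18] found Serrin domains bifurcating from equatorial bands.

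More recently, Bisterzo and Sakaguchi [BS25] found Serrin domains of $\mathbb S^3$ bounded by a single torus which is not isoparametric. Their examples bifurcate from the tubes around a great circle. They are unknotted and invariant under the rotations that fix a great circle.

This agrees with the familiar analogy between (1.1) and constant mean curvature surfaces. Embedded minimal surfaces of $\mathbb S^3$ are unknotted by a theorem of Lawson [La70]. Embedded tori of constant mean curvature are surfaces of revolution, and so unknotted too. This was conjectured by Pinkall and Sterling and proved by Brendle [Br13] and by Andrews and Li [AL15]. One is led to ask

> 1. *If a torus bounds a Serrin domain of $\mathbb S^3$, must it be unknotted?*

The answer is negative, and infinitely many knot types occur with the same Neumann constant.

**Theorem 1.2.** *There is $c_0>0$ such that, for every $c\ge c_0$ and every torus knot $K$, some Serrin domain $\Omega\subset\mathbb S^3$ with Neumann constant $c$ is isotopic to the exterior of $K$. The domain is invariant under a circle of isometries, and $|\mathbb S^3\setminus\Omega|\le Cc^{-2}$ with $C$ universal.*

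To our knowledge these are the first Serrin domains with knotted boundary. Since they have a continuous symmetry, the next question is

> 2. *Which domains bounded by a torus are isotopic to Serrin domains with a continuous symmetry?*

We answer it completely. The two sides of a knotted torus behave differently.

**Theorem 1.3.** *Let $\Omega\subset\mathbb S^3$ be a domain whose boundary is a torus. Then $\Omega$ is isotopic to a Serrin domain with infinite symmetry group if and only if it is the exterior of a torus knot. In particular, a knotted solid torus with infinite symmetry group is never a Serrin domain.*

The Pinkall–Sterling conjecture suggests that the symmetry assumption might be automatic:

> 3. *Does every Serrin domain of $\mathbb S^3$ with toric boundary have a continuous symmetry?*

This fails in each of the classes above, even for unknotted solid tori.

**Theorem 1.4.** *For every torus knot $K$ and every sufficiently large integer $k$, there is a Serrin domain isotopic to the exterior of $K$ whose symmetry group is finite and contains a dihedral group of order $2k$.*

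These domains still admit topological circle actions. So one may finally ask

> 4. *Does every Serrin domain of $\mathbb S^3$ bounded by tori admit a circle action?*

Again the answer is no.

**Theorem 1.5.** *The exterior of every two-bridge knot is finitely covered by a Serrin domain of $\mathbb S^3$, whose volume can be taken arbitrarily close to $|\mathbb S^3|$. In particular, there are Serrin domains diffeomorphic to hyperbolic $3$-manifolds of finite and arbitrarily large hyperbolic volume.*

**Remark 1.6.** The hyperbolic examples have at least five boundary tori. We do not know whether every knot exterior is isotopic to a Serrin domain. Nor do we know whether a knotted solid torus with finite symmetry group can be one.

### 1.1. Main tools and structure of the paper

Our domains are complements of thin tubes. Complements of small balls were used for related problems by Sicbaldi [Si14] and by Hines, Kolesar and McGrath [HKM25]. The reduction modulo translations follows Pacard and Sicbaldi [PS09].

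The local model here is the exterior of a cylinder in $\mathbb R^3$. Its periodic bifurcations, found by Fall, Minlend and Weth [FMW22], underlie Theorem 1.4. The same oscillations cause a resonance in Theorem 1.5. We avoid it by a choice of parameter, in the spirit of Malchiodi and Montenegro [MM02] and Mazzeo and Pacard [MP05]. The links in Theorem 1.5 are those of Walsh [Wa05].

Besides standard elliptic theory and the moving plane method of [Se71, KP98], we use two facts.

**Theorem 1.7** (Poincaré–Miranda [Mi40]). *Let $f_1,f_2$ be continuous on a closed rectangle. Suppose that $f_1$ has opposite signs on one pair of opposite sides, and $f_2$ on the other pair. Then $f_1$ and $f_2$ have a common zero.*

**Theorem 1.8** (Lax [Lax54]). *Let $S$ be a bounded operator on a Banach space, symmetric for a continuous inner product. Then the norm of $S$ for that inner product is at most its Banach operator norm.*

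Section 2 introduces the operator $H$ and its linearization. Section 3 locates the knotted tube and proves Theorem 1.2. Sections 4, 5 and 6 prove Theorems 1.4, 1.3 and 1.5 respectively. Appendix A contains the comparison of $H$ with its flat model. Our constructions give $C^{2,\alpha}$ boundaries, which are analytic by [KN77].

## 2. Notation and preliminaries

### 2.1. Setting

On $\mathbb S^3\subset\mathbb C^2$, with its round metric $g$, write
$$z_1=\sin\theta\,e^{i\eta},\qquad z_2=\cos\theta\,e^{i\xi},\qquad \iota(z_1,z_2)=(\bar z_1,\bar z_2).$$
We call $\{z_1=0\}$ and $\{z_2=0\}$ the *cores*. We remove thin tubes around a link invariant under a group $G$, in two situations.

**Case I.** Let $p>q\ge1$ be coprime. Let $X$ be the generator of $R_t(z_1,z_2)=(e^{iqt}z_1,e^{ipt}z_2)$, and put
$$\psi=p\eta-q\xi,\qquad A=p^2\cos^2\theta+q^2\sin^2\theta,\qquad B=\sin^2\theta\cos^2\theta .$$
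Off the cores, the orbits are $(p,q)$ torus knots, parametrized by $\theta$ and $\psi\bmod 2\pi$. Given $c>0$ and $\theta_0\in(0,\pi/3]$, set
$$\ell=\sqrt{A(\theta_0)},\qquad \rho=\frac1{2c\ell},\qquad \epsilon=\frac1{c\sin2\theta_0}.$$
Define $\beta$ by $\ell\cos\beta=p\cos\theta_0$ and $\ell\sin\beta=q\sin\theta_0$. Near the orbit $\{\theta=\theta_0,\ \psi=0\}$ we use coordinates $(y,s)\in\mathbb R^2\times\mathbb R$ given by
$$\theta=\theta_0+\rho y_1,\qquad \eta=\rho\,\frac{y_2\cos\beta+s\sin\beta}{\sin\theta_0},\qquad \xi=\rho\,\frac{s\cos\beta-y_2\sin\beta}{\cos\theta_0}.$$
Then $\psi=\epsilon y_2$, $X=(\ell/\rho)\partial_s$ and $\rho\le\epsilon\sin\theta_0$. The rescaled metric $\hat g=\rho^{-2}g$ is
$$\hat g=dy_1^2+\frac{\sin^2\theta}{\sin^2\theta_0}(\cos\beta\,dy_2+\sin\beta\,ds)^2+\frac{\cos^2\theta}{\cos^2\theta_0}(\cos\beta\,ds-\sin\beta\,dy_2)^2 .$$
The group $G$ is either $G_\infty=\langle R_t\ (t\in\mathbb R),\iota\rangle$ or $G_k=\langle R_{2\pi/k},\iota\rangle$.

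**Case II.** Fix an odd $n\ge3$ and $b$ coprime to $n$, and let $\zeta=e^{2\pi i/n}$. Let $G$ be the dihedral group generated by $\iota$ and $(z_1,z_2)\mapsto(\zeta z_1,\zeta^bz_2)$. Its cyclic subgroup of order $n$ acts freely. Hence the fixed great circles of its $n$ involutions are disjoint. They form one $G$-orbit, which is our link.

After an isometry, one component is $\{z_1=0\}$, with stabilizer generated by $(z_1,z_2)\mapsto(-z_1,z_2)$. Set $\ell=n$ and $\rho=\epsilon=1/(2c\ell)$. Near this component use the coordinates $z_1=\rho y$ and $\xi=\rho s$.

In both cases the link has length $2\pi\ell$. Modulo $s\mapsto s+\text{period}$, the coordinates are injective for $|y|<\delta/\epsilon$, with $\delta>0$ fixed. As $\epsilon\to0$, the metric $\hat g$ converges smoothly to $dy^2+ds^2$ on each set $\{|y|\le R\}$, uniformly in $s$.

The symbol $o(1)$ refers to this limit. In Case I, all constants and limits are uniform in $p,q,\theta_0,k$ unless we say otherwise.

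**Lemma 2.1.** *In Case I, let $\Sigma$ be a closed surface disjoint from the cores and from $\{\psi=\pi\}$. Suppose it is invariant under $R_{2\pi/k}$ for some $k>2(p+q)$. Then every Killing field tangent to $\Sigma$ is a multiple of $X$.*

*Proof.* Write $\mathfrak{so}(4)=\mathfrak t\oplus\mathfrak m_+\oplus\mathfrak m_-$. Here $\mathfrak t$ is spanned by $\partial_\eta,\partial_\xi$, and $\operatorname{Ad}R_{2\pi/k}$ rotates the planes $\mathfrak m_\pm$ by the distinct angles $2\pi(p\pm q)/k\in(0,\pi)$.

The Lie algebra of Killing fields tangent to $\Sigma$ is invariant under this map. So it lies in $\mathfrak t$ or contains one of the planes $\mathfrak m_\pm$. Each plane generates a copy of $\mathfrak{su}(2)$ acting transitively on $\mathbb S^3$, so the second alternative is impossible.

For $Z\in\mathfrak t$, the function $Z\psi$ is constant. If $Z$ is tangent to $\Sigma$, this constant vanishes, because $\Sigma$ avoids $\{\psi=\pi\}$. $\square$

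### 2.2. Operator $H$

Write $y=re^{i\omega}$ and fix $\alpha\in(0,1)$. For $j=1,2$, let $X^j$ be the space of functions $w(\omega,s)\in C^{j,\alpha}(\mathbb S^1\times\mathbb R)$ with the symmetries imposed by $G$:

- for $G_\infty$, $w$ is independent of $s$ and even in $\omega$;
- for $G_k$, $w(-\omega,-s)=w(\omega,s)$, and $w$ has period $2\pi/\kappa$ in $s$, where $\kappa=k\rho/\ell$;
- in Case II, $w$ has period $\pi$ in $\omega$ and period $2\pi/\rho$ in $s$.

We use the usual unweighted Hölder norms. Orthogonality refers to $d\omega\,ds$ over a period.

For small $w\in X^2$, let $\Omega_w$ be the complement of the $G$-orbit of the tube $\{r\le1+w\}$. Let $u_w$ solve $-\Delta u_w=1$ in $\Omega_w$ with zero boundary values. Let $J$ be the volume density of $\hat g$ with respect to $dr\,d\omega\,ds$. Define
$$H(w,\lambda)=\frac J2\left(\frac{|\nabla u_w|^2}{c^2}-e^{2\lambda}\right)\Big|_{r=1+w},\qquad H(w)=H(w,0).$$
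Thus $H(w,\lambda)=0$ exactly when $\Omega_w$ is a Serrin domain with Neumann constant $ce^\lambda$.

By Hadamard's formula, $H(\cdot,\lambda)$ is the $L^2$ gradient of a constant multiple of $c^2e^{2\lambda}|\Omega_w|-\int u_w$. Hence **$D_wH$ is symmetric**.

The flat model is
$$H^0(w,\lambda)=\tfrac12(1+w)\big(|\nabla u^0|^2-e^{2\lambda}\big)\big|_{r=1+w}.$$
Here $u^0$ is harmonic in $\{r>1+w\}\subset\mathbb R^3$, vanishes on the boundary, and differs from $\log r$ by a bounded function.

**Proposition 2.2.** *There is $r_0>0$ such that, for small $\epsilon$, $H$ and $H^0$ are smooth maps from $\{w\in X^2:\|w\|<r_0\}\times[-1,1]$ to $X^1$. Their derivatives of each order are uniformly bounded. As $\epsilon\to0$, $H-H^0$ tends uniformly to zero, together with its derivatives of each order.*

The proof is in Appendix A.

### 2.3. Linearization and spectrum

Let $\mathcal Dw=-\partial_r\varphi|_{r=1}$, where $\varphi$ is the bounded harmonic extension of $w$ to $\{r>1\}$. This extension is unique, as one sees by comparing with small multiples of $\log r$.

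The variation of $u^0$ at $w=0$ in the direction $w$ is $-\varphi$. Therefore
$$H^0(0,0)=0,\qquad \mathbb L:=D_wH^0(0,0)=\mathcal D-1 .$$
The operator $\mathbb L$ multiplies $e^{i(m\omega+\kappa s)}$ by $\sigma_m(\kappa)$, where
$$\sigma_m(\kappa)+1=\inf\left\{\int_1^\infty\Big(f'^2+\Big(\frac{m^2}{r^2}+\kappa^2\Big)f^2\Big)r\,dr:\ f\in C_c^\infty[1,\infty),\ f(1)=1\right\}.$$
For $\kappa\ne0$ this equals $-|\kappa|K_m'(|\kappa|)/K_m(|\kappa|)$, with $K_m$ the modified Bessel function.

The function $\sigma_m$ is continuous, increases with $|m|$, and satisfies $\sigma_m(0)=|m|-1$. It tends to infinity as $|m|+|\kappa|\to\infty$. Differentiating the infimum gives
$$0<\kappa\sigma_m'(\kappa)\le2(\sigma_m(\kappa)+1)\qquad(\kappa\neq0). \tag{2.1}$$
Hence there is a unique $\kappa_*>0$ such that
$$\sigma_m(\kappa)=0\iff(m,\kappa)\in\{(\pm1,0),\ (0,\pm\kappa_*)\}. \tag{2.2}$$
By scaling, $H^0(e^{-\lambda}-1,\lambda)=0$, and
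$$\mathbb L^0_\lambda:=D_wH^0(e^{-\lambda}-1,\lambda)\quad\text{has eigenvalues}\quad e^{2\lambda}\sigma_m(e^{-\lambda}\kappa). \tag{2.3}$$

The maximum principle and local Schauder estimates give
$$\|w\|_{2,\alpha}\le C(\|\mathcal Dw\|_{1,\alpha}+\|w\|_\infty). \tag{2.4}$$
For periodic $w$, the maximum principle also gives $\|w\|_\infty\le\|(\mathcal D+1)w\|_\infty$. Together with Fourier series, this shows that $\mathcal D+1:X^2\to X^1$ is an isomorphism, with bounds independent of the period. So $\mathbb L$ is Fredholm of index zero, and (2.2) yields the following.

**Lemma 2.3.** *For $G_\infty$, $\mathbb L$ is an isomorphism between the orthogonal complements of $\cos\omega$ in $X^2$ and $X^1$. For $G_k$ and $\kappa\in I_*:=[\frac34\kappa_*,\frac54\kappa_*]$, the same holds for the complements of $\{\cos\omega,\cos\kappa s\}$. The inverse is bounded uniformly over the compact interval $I_*$.*

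## 3. Balancing the tube

In this section we are in Case I with $G=G_\infty$. Apply Proposition 2.2, Lemma 2.3 and the implicit function theorem. For small $\epsilon$ we obtain a unique small $w\in X^2$ orthogonal to $\cos\omega$, and a number $F_1$, such that
$$H(w)=F_1\cos\omega . \tag{3.1}$$
Both depend continuously on $(c,\theta_0)$, and $\|w\|_{2,\alpha}=o(1)$. It remains to choose $\theta_0$ so that $F_1=0$.

**Proposition 3.1.** *For small $\epsilon$, $F_1$ has the sign of a number $\mathcal F$ satisfying*
$$\mathcal F=\frac\pi4\Big(1-\frac1\ell\Big)\cos2\theta_0-I+o(1),\qquad 0\le I\le Cc\,\theta_0^3(1+|\log\theta_0|)^2 .$$

*Proof.* Put $\tau=\log\tan\theta$, and let primes denote derivatives in $\tau$. On the cylinder $\mathbb R_\tau\times\mathbb S^1_\psi$, the tube becomes a small disc $Q$ around $(\tau_0,0)$. Outside $Q$, the function $u=u_w$ satisfies
$$u_{\tau\tau}+Au_{\psi\psi}=-B,\qquad B|\nabla u|^2=u_\tau^2+Au_\psi^2 . \tag{3.2}$$
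We extend $u$ by zero to $Q$. We shall use
$$A\ge1,\qquad A'=-2(p^2-q^2)B,\qquad B'=2B\cos2\theta,\qquad(\sin^2\theta)'=2B .$$
Since $u$ is smooth across the cores, it is bounded, and $u_\tau,u_\psi\to0$ as $\tau\to\pm\infty$.

*Step 1: an identity.* Let $N$ be the Euclidean outer unit normal of $Q$, and define
$$\mathcal F=\frac12\int_{\partial Q}B\,(|\nabla u|^2-c^2)\,N_\tau .$$
On $\partial Q$ we have $\psi=\epsilon(1+w)\sin\omega$. So (3.1) gives $\mathcal F=F_1c^2B(\theta_0)\,\epsilon\,(\pi+o(1))$, and $\mathcal F$ has the sign of $F_1$.

By (3.2), outside $Q$,
$$\partial_\tau\big(\tfrac12u_\tau^2-\tfrac12Au_\psi^2+Bu\big)+\partial_\psi(Au_\tau u_\psi)=-\tfrac12A'u_\psi^2+B'u .$$
On $\partial Q$ the normal component of this vector field is $\frac12B|\nabla u|^2N_\tau$. Integrating with respect to $d\tau\,d\psi$ gives
$$\mathcal F=\int Bu_\tau-\frac{c^2}2\int_QB'-I,\qquad I=(p^2-q^2)\int Bu_\psi^2 . \tag{3.3}$$

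*Step 2: the first two terms.* Let $U(\tau)=\int u\,d\psi$. The distribution $u_{\tau\tau}+Au_{\psi\psi}+B$ is a nonnegative measure supported in $\overline Q$. Hence $U'+\pi\sin^2\theta$ is nondecreasing. It equals $0$ to the left of $Q$ and $\pi$ to the right. With $x=\sin^2\theta$,
$$\int Bu_\tau=\frac12\int_0^1U'\,dx=\frac\pi2\Big(\cos^2\theta_0-\frac12\Big)+o(1)=\frac\pi4\cos2\theta_0+o(1).$$
In the coordinates $(\theta,\psi)$, the disc $Q$ has area $\pi\rho\epsilon(1+o(1))$. Therefore
$$\frac{c^2}2\int_QB'=\pi c^2\rho\epsilon\sin\theta_0\cos\theta_0\,(\cos2\theta_0+o(1))=\frac\pi{4\ell}\cos2\theta_0+o(1).$$

*Step 3: the term $I$.* Let $E=\int(u_\tau^2+Au_\psi^2)=\int Bu$. The function $u$ vanishes on $\{\tau_0\}\times[-\epsilon/2,\epsilon/2]$. Applying Cauchy–Schwarz first in $\tau$ and then in $\psi$, we get
$$u(\tau,\psi)\le\big(|\tau-\tau_0|E/\epsilon\big)^{1/2}+C\Big(\int u_\psi^2(\tau,\cdot)\,d\psi\Big)^{1/2}.$$
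Multiplying by $B$ and integrating yields $E\le C(1+|\tau_0|)/\epsilon$.

For $\tau\ge\tau_0+1$, let $\tilde u$ be $u$ minus its mean in $\psi$. Let $e(\tau)$ be the integral of $\tilde u_\tau^2+A\tilde u_\psi^2$ over $(\tau,\infty)\times\mathbb S^1$. Integration by parts and Wirtinger's inequality give
$$e(\tau)=-\int\tilde u\,\tilde u_\tau\,d\psi\le-\tfrac12e'(\tau),\qquad\text{so}\qquad e(\tau)\le Ee^{-2(\tau-\tau_0-1)} .$$
Moreover $(p^2-q^2)B\le A\sin^2\theta\le A\min\{1,e^{2\tau}\}$. Summing over unit intervals in $\tau$, we obtain $I\le Ce^{2\tau_0}(1+|\tau_0|)E$. Since $e^{\tau_0}\le C\theta_0$ and $1/\epsilon\le2c\theta_0$, the estimate follows. $\square$

### 3.1. Proof of Theorem 1.2

Let $\theta_0$ range over $[c^{-1/2},\pi/3]$. Then $\epsilon\le Cc^{-1/2}$ throughout.

At the left endpoint, $I\to0$ as $c\to\infty$, and $\ell\ge2\cos\theta_0$. Hence $\mathcal F\ge\pi/8-o(1)>0$.

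At the right endpoint, $\ell^2\ge7/4$ and $I\ge0$. Hence
$$\mathcal F\le-\frac\pi8\Big(1-\frac2{\sqrt7}\Big)+o(1)<0 .$$
Both inequalities hold for all $c\ge c_0$, with $c_0$ independent of $p$ and $q$. So $F_1$ vanishes at some intermediate $\theta_0$, and the corresponding $\Omega_w$ is a Serrin domain.

Its complement is a tube around the $(p,q)$ torus knot, of volume at most $C\rho^2\ell\le Cc^{-2}$. The choice $q=1$ gives the trivial knot, and a reflection gives the mirror images. $\square$

## 4. Bifurcation argument

*Proof of Theorem 1.4.* Fix $p,q$ and a large $k$, and take $G=G_k$. As parameters we use
$$(\theta_0,\kappa)\in[k^{-1/2},\pi/3]\times I_*,\qquad c=\frac k{2\kappa\ell^2},$$
so that $\kappa=k\rho/\ell$. Since $p,q$ are fixed, $c$ is comparable to $k$. Thus $\epsilon\to0$ uniformly as $k\to\infty$.

Apply Proposition 2.2, Lemma 2.3 and the implicit function theorem. For small $a\in\mathbb R$ there is a unique small $w^\perp\in X^2$, orthogonal to $\cos\omega$ and $\cos\kappa s$, such that
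$$H(a\cos\kappa s+w^\perp)=F_1\cos\omega+F_2\cos\kappa s$$
for some numbers $F_1,F_2$. After rescaling $s$ to a fixed period, these objects and their derivatives in $a$ are continuous in $(a,\theta_0,\kappa)$.

For $a=0$, uniqueness shows that $w^\perp$ is the solution of (3.1). So $F_2=0$ when $a=0$, and $\widetilde F_2=F_2/a$ extends continuously to $a=0$. Comparing with $H^0$ gives
$$\widetilde F_2\big|_{a=0}=\sigma_0(\kappa)+o(1).$$
Thus $\widetilde F_2|_{a=0}$ has opposite signs at the two endpoints of $I_*$. By Proposition 3.1, exactly as in Section 3.1, $F_1|_{a=0}$ is positive for $\theta_0=k^{-1/2}$ and negative for $\theta_0=\pi/3$.

Now fix $k$. These strict inequalities persist for small $a\ne0$, and Theorem 1.7 gives a point where $F_1=F_2=0$. We obtain a $G_k$-invariant Serrin domain $\Omega_w$, with $w=a\cos\kappa s+w^\perp$.

By Lemma 2.1, every Killing field tangent to $\partial\Omega_w$ is a multiple of $X$. But $X$ is not tangent, because $w$ depends on $s$. The symmetry group is therefore compact and discrete, hence finite. $\square$

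## 5. Moving planes

The converse part of Theorem 1.3 rests on the following obstruction.

**Proposition 5.1.** *Let $p>q\ge2$ be coprime. Let $\Omega$ be the union of the $R_t$-orbits over a smooth disc compactly contained in the cylinder $(0,\pi/2)_\theta\times\mathbb S^1_\psi$. Then $\Omega$ is not a Serrin domain.*

*Proof.* Suppose that $u$ solves (1.1), and extend it by zero. We move planes twice: first in the orbit space, and then in a quarter of the sphere.

*Step 1: monotonicity in $\psi$.* Lift the disc to a bounded domain $Q\subset(0,\pi/2)\times\mathbb R$. Denote by $\tilde u$ the function that $u$ induces on $\overline Q$. By (3.2),
$$\tilde u_{\tau\tau}+A\tilde u_{\psi\psi}=-B\ \text{ in }Q,\qquad \tilde u=0,\quad \tilde u_\tau^2+A\tilde u_\psi^2=c^2B\ \text{ on }\partial Q .$$
The coefficients depend only on $\tau$, and there is no mixed derivative. So Serrin's argument [Se71] applies to the lines $\{\psi=\text{const}\}$. At a point where such a line is orthogonal to $\partial Q$, differentiating the boundary condition gives $\tilde u_{\tau\psi}=0$, as the corner lemma requires.

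After translating $\psi$, which is done by an isometry, we conclude that $Q$ is symmetric and convex in $\psi$. Moreover $\tilde u$ is even in $\psi$, and $\tilde u_\psi<0$ on $\overline Q\cap\{\psi>0\}$. In particular,
$$(\theta,\psi)\in\overline Q,\ \ |\psi'|<|\psi|\quad\Longrightarrow\quad(\theta,\psi')\in Q\ \text{ and }\ \tilde u(\theta,\psi')>\tilde u(\theta,\psi). \tag{5.1}$$
Since $\overline Q$ projects injectively to the cylinder, $|\psi|<\pi$ on $\overline Q$. Also $u\circ\iota=u$.

*Step 2: the second family of reflections.* Let $x_j=\operatorname{Re}z_j$. With $\eta,\xi$ real, let $\Omega_+$ be the set of points with
$$|\xi|<\pi/2,\qquad(\theta,\,p\eta-q\xi)\in Q .$$
On its closure, $|\eta|<(\pi+q\pi/2)/p<\pi$. The set $\Omega_+$ is open and relatively closed in $\Omega\cap\{x_2>0\}$.

For $\lambda\in[0,\pi/2]$, consider the vectors $e_\lambda=(-\sin\lambda,\cos\lambda)$ and $e'_\lambda=(\cos\lambda,\sin\lambda)$ of the $(x_1,x_2)$-plane. Let $x^\lambda$ be the reflection of $x$ in the *mirror* $e_\lambda^\perp$, and put
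$$W_\lambda=\{x\in\mathbb S^3:\langle x,e_\lambda\rangle>0,\ \langle x,e_\lambda'\rangle>0\},\qquad K_\lambda=\overline{\Omega_+}\cap\overline{W_\lambda}.$$
We call $\overline{W_\lambda}\cap(e_\lambda')^\perp$ the *far face*, and $\{x_1=x_2=0\}$ the *axis*. We say that $(P_\lambda)$ holds if:

- (i) $x^\lambda\in\Omega$ for every $x\in K_\lambda$ off the mirror;
- (ii) $\langle\nu,e_\lambda\rangle>0$ at every point of $K_\lambda\cap\partial\Omega$ on the mirror.

These conditions are automatic on the far face and on the axis, as we now check.

Let $x\in K_\lambda$ lie on the far face but not on the axis. Then $x_1\le0$, so after applying $\iota$ we may assume $\eta\ge\pi/2$. Hence $\psi>(p-q)\pi/2$. On this face the reflection is $(\eta,\xi)\mapsto(\pi-\eta,\pi-\xi)$. It replaces $\psi$ by $\psi'=(p-q)\pi-\psi$, and $|\psi'|<\psi$. By (5.1),
$$x^\lambda\in\Omega\quad\text{and}\quad u(x^\lambda)>u(x). \tag{5.2}$$

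Let $x\in\overline{\Omega_+}\cap\partial\Omega$ lie on the axis. Since $|\psi|<\pi$, up to $\iota$ we have $\eta=\xi=\pi/2$, and so $\psi>0$. At this point
$$d\theta(e_\lambda)=0,\qquad d\psi(e_\lambda)=\frac{p\sin\lambda}{\sin\theta}+\frac{q\cos\lambda}{\cos\theta}>0 .$$
Since $\tilde u_\psi<0$, condition (ii) holds at $x$.

Whenever $(P_\lambda)$ holds, the function $f(x)=u(x^\lambda)-u(x)$ is harmonic in $\Omega_+\cap W_\lambda$. By (5.2) it is nonnegative on the boundary of this set. Thus
$$u(x^\lambda)\ge u(x)\quad\text{in }\Omega_+\cap W_\lambda. \tag{5.3}$$

*Step 3: $(P_\lambda)$ holds for all $\lambda\in(0,\pi/2]$.*

For $\lambda=\pi/2$ the reflection is $\eta\mapsto\pi-\eta$. At a point of $K_{\pi/2}$ with $\eta>\pi/2$, it gives $\psi'<\psi$ and $\psi+\psi'=p\pi-2q\xi>0$. So (i) follows from (5.1). On the mirror, where $\eta=\pi/2$, we have $\psi>0$ and $e_{\pi/2}$ is a positive multiple of $\partial_\eta$. This gives (ii).

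The property is open in $\lambda$. Indeed, suppose $(P_\lambda)$ holds and $(P_{\lambda_i})$ fails at points $x_i\to x$, with $\lambda_i\to\lambda$. Failure of (ii) passes to the limit. If (i) fails, then $x^\lambda\notin\Omega$, so $x$ lies on the mirror and on $\partial\Omega$. Comparing a defining function of $\Omega$ at $x_i$ and at $x_i^{\lambda_i}$ gives $\langle\nu(x),e_\lambda\rangle\le0$, contrary to (ii).

Now let $\lambda>0$, and suppose $(P_\mu)$ holds for all $\mu\in(\lambda,\pi/2]$. By continuity (5.3) holds at $\lambda$. So $f$ is harmonic and nonnegative in $\Omega_+\cap W_\lambda$.

We claim that $f>0$ there. Otherwise $f$ vanishes on an open set, and the reflected Killing field $X'$ of $X$ satisfies $X'u=0$ on that set. The function $X'u$ is harmonic, so it vanishes throughout $\Omega$, and $X'$ is tangent to $\partial\Omega$. By Lemma 2.1, $X'$ is a multiple of $X$. This is impossible, because the Pfaffian of $X$ is nonzero and changes sign under a reflection.

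If $(P_\lambda)$ failed, it would fail at a point of $\partial\Omega$ off the far face and the axis. Such a point has $x_2>0$, so $\Omega_+$ and $\Omega$ coincide near it. We would then have either an internal tangency of the reflected boundary, or orthogonality between the mirror and $\partial\Omega$. Since $f>0$, Hopf's lemma and Serrin's corner lemma exclude these two events, as in [Se71, KP98]. Hence $(P_\lambda)$ holds.

*Step 4: the contradiction.* Letting $\lambda\to0$ gives (5.3) for $\lambda=0$, where the reflection is $\xi\mapsto\pi-\xi$. Let $(\theta_1,0)$ be a maximum point of $\tilde u$. Take $x$ with $\theta=\theta_1$, $\eta=q\xi/p$, and $\xi$ slightly smaller than $\pi/2$.

Then $x\in\Omega_+\cap W_0$ and $u(x)=\max u$. But $x^0$ has $\psi=q(2\xi-\pi)\in(-\pi,0)$, so $u(x^0)<\max u$. This contradicts (5.3). $\square$

### 5.1. Proof of Theorem 1.3

Sufficiency is Theorem 1.2. Conversely, let $\Omega$ be a Serrin domain with toric boundary and infinite symmetry group. This group contains a circle. Up to an isometry, the circle is $R_t$ with $p\ge q\ge0$ coprime.

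The action has no fixed point on $\partial\Omega$. Such points would be isolated zeros of index one of a tangent field, whereas $\chi(\partial\Omega)=0$. An element fixing a point of $\partial\Omega$ fixes both $X$ and $\nu$ there, so it is the identity. Thus $\partial\Omega$ projects to a simple closed curve among the principal orbits.

The orbit space is a disc if $q=0$, and otherwise a sphere with at most two exceptional points. There are two possibilities.

- The curve separates two exceptional points. Then $\partial\Omega$ is unknotted.
- The curve bounds a disc of principal orbits. Then $\partial\Omega$ bounds a tube around a principal orbit, which is a torus knot and is trivial when $q\le1$.

So $\Omega$ is a torus knot exterior unless $q\ge2$ and $\Omega$ is the tube itself. Proposition 5.1 excludes this case. $\square$

## 6. Hyperbolic link exteriors

We turn to Case II. The symmetry removes the modes $m=\pm1$. However, the frequencies $\kappa\in\rho\mathbb Z$ now accumulate at $\kappa_*$. We first suppress this resonance with an artificial term, and then show that the term can be removed.

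Fix an even function $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\chi(\kappa_*)=1$. Let $\mathcal A$ multiply $e^{i\kappa s}$ by $i\kappa\chi(\kappa)$ and annihilate all modes with $m\ne0$. It is the average in $\omega$ followed by convolution in $s$ with a real Schwartz function. On $X^2$ it has finite rank.

**Lemma 6.1.** *The operator $\mathbb L+\mathcal A:X^2\to X^1$ is invertible, with bounds independent of $\rho$.*

*Proof.* Its index is zero, so an a priori estimate suffices. Suppose the estimate fails. By (2.4), translation in $s$ and compactness, we obtain a bounded $w\ne0$ on $\mathbb S^1\times\mathbb R$, of period $\pi$ in $\omega$, with $(\mathbb L+\mathcal A)w=0$.

By (2.2), the symbol of $\mathbb L+\mathcal A$ never vanishes for even $m$, and it is smooth for $\kappa\ne0$. So each angular Fourier coefficient $w_m(s)$ has Fourier transform supported at $0$. Being bounded, it is constant. Then $(|m|-1)w_m=0$, and hence $w=0$, a contradiction. $\square$

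By Proposition 2.2 and the implicit function theorem, there is $\lambda_0>0$ with the following property. For small $\rho$ and $|\lambda|\le\lambda_0$, the equation
$$H(w_\lambda,\lambda)+\mathcal Aw_\lambda=0 \tag{6.1}$$
has a unique solution near $e^{-\lambda}-1$. As $\rho\to0$, the difference $w_\lambda-(e^{-\lambda}-1)$ tends to zero in $C^1([-\lambda_0,\lambda_0];X^2)$.

Put $\mathbb L_\lambda=D_wH(w_\lambda,\lambda)$. Then $\mathbb L_\lambda+\mathcal A$ is uniformly invertible. Moreover $\mathbb L_\lambda-\mathbb L^0_\lambda$ and its derivative in $\lambda$ tend to zero in operator norm.

**Lemma 6.2.** *For small $\rho$, $\|H(w_\lambda,\lambda)\|_{1,\alpha}\le\rho^8$.*

*Proof.* Let $\phi_t$ be the flow of a fixed $G$-invariant vector field which equals $\partial_\xi$ near $\{z_1=0\}$. The metrics $g_t=\phi_t^*g$ agree with $g$ near the link. The function $w_\lambda(\omega,s+t/\rho)$ is the solution of (6.1) for the metric $g_t$.

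In the description of $H$ in Appendix A, only the data $\mathcal D^*$ and $\partial_nv$ depend on $t$. To estimate their derivatives, let $h_t$ be the $g_t$-harmonic extension to $\Omega^*$ of fixed boundary data of norm one. For $j\ge1$, the function $\partial_t^jh_t$ has zero boundary values and satisfies
$$\Delta_{g_t}\partial_t^jh_t=-\sum_{i=1}^j\binom ji(\partial_t^i\Delta_{g_t})\,\partial_t^{j-i}h_t .$$
The right side is supported at a fixed distance from the link. By (A.1), the torsion function of $\Omega^*$ is at most $C|\log\rho|$. Interior estimates, comparison and induction give $|\partial_t^jh_t|\le C_j|\log\rho|^j$. The same argument gives $|\partial_t^jv_t|\le C_j|\log\rho|^{j+1}$.

Schauder estimates near $r=2$ now bound the $j$-th derivatives of the data by $C_j|\log\rho|^{j+1}$. Differentiating (6.1) in $t$ and inverting $\mathbb L_\lambda+\mathcal A$, we obtain
$$\|\partial_s^jw_\lambda\|_{2,\alpha}\le C_j\,\rho^j|\log\rho|^{2j}.$$
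Since $\chi$ vanishes near $0$, we can write $\mathcal A=\mathcal A_9\,\partial_s^9$ with $\mathcal A_9$ uniformly bounded. The claim follows from (6.1). $\square$

**Lemma 6.3.** *For each small $\rho$ there is $\lambda\in[-\lambda_0,\lambda_0]$ such that $\mathbb L_\lambda:X^2\to X^1$ is invertible and $\|\mathbb L_\lambda^{-1}\|\le\rho^{-3}$.*

*Proof.* Let $\mathcal H$ be the completion of $X^2$ for the inner product $\int f(\mathcal D+1)f'$, integrated over a period. The operators
$$S_\lambda=(\mathcal D+1)^{-1}\mathbb L_\lambda,\qquad S_\lambda^0=(\mathcal D+1)^{-1}\mathbb L^0_\lambda$$
are symmetric for this inner product. By Theorem 1.8, the operator estimates on $X^2$ transfer to $\mathcal H$. Write a dot for $d/d\lambda$. After decreasing $\lambda_0$ and then $\rho$, the quantity
$$\|S_\lambda-S_0^0\|_{\mathcal H}+\|\dot S_\lambda-\dot S_0^0\|_{\mathcal H}$$
is as small as we wish.

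By (2.3), the symbols of $S_0^0$ and $\dot S_0^0$ are
$$\frac{\sigma_m}{\sigma_m+2}\qquad\text{and}\qquad\frac{2\sigma_m-\kappa\sigma_m'}{\sigma_m+2}.$$
For even $m$, the first is small only near $(0,\pm\kappa_*)$. By (2.1), the second is bounded everywhere and negative at these two points. So $\dot S_0^0\le-2\delta+C(S_0^0)^2$ for some $\delta,C>0$ independent of $\rho$. Consequently
$$\dot S_\lambda\le-\delta+CS_\lambda^2 . \tag{6.2}$$

The operator $S_0^0$ has at most $C/\rho$ eigenvalues below $1/2$. By the min–max principle, the spectrum of $S_\lambda$ below $1/4$ is contained in its first $C/\rho$ min–max values $\mu_j(\lambda)$.

These functions are Lipschitz. At almost every $\lambda$ where $\mu_j<1/4$, we have $\dot\mu_j=\langle\dot S_\lambda f,f\rangle_{\mathcal H}$ for a unit eigenvector $f$. By (6.2), $\dot\mu_j\le-\delta/2$ wherever $|\mu_j|$ is below a fixed threshold. Therefore each set $\{\lambda:|\mu_j(\lambda)|\le\rho^2\}$ has measure at most $C\rho^2$. Their union has measure at most $C\rho<\lambda_0$.

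Choose $\lambda$ outside this union. A period has area $4\pi^2/\rho$, so every $f\in X^2$ satisfies
$$\|f\|_{L^2}\le\|f\|_{\mathcal H}\le\rho^{-2}\|S_\lambda f\|_{\mathcal H}\le C\rho^{-5/2}\|\mathbb L_\lambda f\|_\infty .$$
Also $\|\mathcal Af\|_{1,\alpha}\le C\|f\|_{L^2}$. Since $\mathbb L_\lambda+\mathcal A$ is uniformly invertible, we conclude that
$$\|f\|_{2,\alpha}\le C\rho^{-5/2}\|\mathbb L_\lambda f\|_{1,\alpha}.$$
As $\mathbb L_\lambda$ has index zero, the lemma follows. $\square$

### 6.1. Proof of Theorem 1.5

Take $\lambda$ from Lemma 6.3. The second derivatives of $H$ are uniformly bounded. So, by Lemma 6.2, the map
$$f\longmapsto f-\mathbb L_\lambda^{-1}H(w_\lambda+f,\lambda)$$
is a contraction of the ball of radius $2\rho^5$ in $X^2$. Its fixed point gives a Serrin domain which is an exterior of the link of Case II. The volume of this domain tends to $|\mathbb S^3|$ as $\rho\to0$.

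By [Wa05, Lemma 4 and its proof], this link exterior covers the exterior of the two-bridge knot $K_{b/n}$ with degree $2n$. Every nontrivial two-bridge knot arises in this way. For the trivial knot, a tube around a great circle suffices.

The knot $K_{b/n}$ is hyperbolic when $b\not\equiv\pm1\pmod n$, by [Me84]. For example, $b/n=2/5$ gives a tenfold cover of the figure-eight knot exterior. The volumes of hyperbolic knot complements have a positive lower bound, so the hyperbolic volumes of these covers tend to infinity with $n$. $\square$

## Appendix A. Technical tools

*Proof of Proposition 2.2.* Let $\Omega^*$ be the complement of the $G$-orbit of $\{r\le2\}$. Let $v$ be its torsion function divided by $c\rho$, so that $\Delta_{\hat g}v=-\rho/c=o(1)$. On $\{r=2\}$, let $\partial_n$ be the derivative along the $\hat g$-unit normal pointing into $\Omega^*$.

For $G$-invariant boundary data $f$, set $\mathcal D^*f=-\partial_nh$, where $h$ is the harmonic extension of $f$ to $\Omega^*$. Let $\mathcal D_0^*$ be the corresponding operator for bounded harmonic functions on $\{r>2\}\subset\mathbb R^3$.

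*Step 1: $\mathcal D^*-\mathcal D_0^*\to0$ in the norm of operators $X^2\to X^1$.*

Take any sequence of configurations with $\epsilon\to0$, and data $f_i$ of norm one. Their extensions $h_i$ to $\Omega^*$ and their flat extensions $h_i^0$ are bounded by one.

After arbitrary translations in $s$, subsequences of $h_i$ and $h_i^0$ converge locally up to the boundary. The limits are bounded harmonic functions on $\{r>2\}$ with the same boundary values, so they coincide. Hence $h_i-h_i^0\to0$ uniformly on $\{2\le r\le4\}$.

This difference vanishes at $r=2$, and its $\hat g$-Laplacian tends to zero in $C^{0,\alpha}$. The boundary Schauder estimate proves the claim.

*Step 2: $\partial_nv\to1/2$ in $X^1$.*

By Schauder estimates, it suffices to show that $v\to\log(r/2)$ for bounded $r$, uniformly in $s$.

In Case I, $v$ is positive and independent of $s$. By the divergence theorem, its flux through $\{r=2\}$ per unit of $s$ is
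$$\frac{|\Omega^*|}{2\pi\ell c\rho}=\frac{|\Omega^*|}\pi\longrightarrow2\pi .$$
Put $M=1+\max_{r=3}v$. By Harnack's inequality and boundary estimates, a subsequence of $v/M$ converges in $C^2$ on bounded sets of $\{|y|\ge2\}$. The limit is a nonnegative harmonic function in the plane which vanishes at $|y|=2$. It is therefore a multiple of $\log(r/2)$.

If $M\to\infty$, this limit would be nonzero and have zero flux, which is impossible. So $M$ is bounded, and the value of the flux shows that $v\to\log(r/2)$.

In Case II, let $d_j$ be the sine of the distance to the $j$-th component of the link. Then $\Delta\log d_j=-2$. Since $c\rho=1/(2n)$, the maximum principle gives
$$v=\sum_{j=1}^n\log d_j-\log(2\rho)+O(1)\quad\text{in }\Omega^*. \tag{A.1}$$
Thus $v-\log(r/2)$ is uniformly bounded for $2\le r\le\delta/\rho$, and it vanishes at $r=2$. Any limit of its translates in $s$ is bounded and harmonic with zero boundary values, hence zero.

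*Step 3: reduction to a fixed shell.*

In $\Omega^*$, the function $\hat u=u_w/(c\rho)$ is the sum of $v$ and the harmonic extension of its own trace. Therefore, on the shell $\{1+w<r<2\}$, it solves
$$\Delta_{\hat g}\hat u=-\frac\rho c,\qquad \hat u|_{r=1+w}=0,\qquad(\partial_n+\mathcal D^*)\hat u|_{r=2}=\partial_nv . \tag{A.2}$$
Also $|\nabla u_w|/c=|\nabla\hat u|_{\hat g}$. The function $u^0$ solves the same problem with the flat metric, right side $0$, and data $\mathcal D_0^*$ and $1/2$.

Pull (A.2) back to $\{1<r<2\}$ by $r\mapsto r+(2-r)w$. We obtain a linear operator from the $C^{2,\alpha}$ functions vanishing at $r=1$ to $C^{0,\alpha}\times C^{1,\alpha}$. It depends smoothly on $w$ and affinely on $\mathcal D^*$. By Steps 1 and 2 and the convergence of $\hat g$, the operator and the right side converge to the flat ones, with all derivatives in $w$.

For $w=0$ the flat operator is an isomorphism on the infinite shell. Indeed, after harmonic extension across $r=2$, the problem becomes a Dirichlet problem on $\{r>1\}$. It has a source in the shell and a prescribed jump of the normal derivative at $r=2$. A bounded radial barrier, constant for $r\ge2$, gives existence and a supremum bound. Uniqueness follows by comparison with multiples of $\log r$, and Schauder estimates for this transmission problem give the Hölder bound. By uniqueness, the inverse preserves the symmetries imposed by $G$.

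A Neumann series now inverts (A.2) uniformly for small $w$ and $\epsilon$. The solution, and hence $H$, is a smooth function of $w$, $\mathcal D^*$ and $\partial_nv$, with uniformly bounded derivatives. It converges to its flat counterpart as claimed. $\square$
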